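# A strong Airy approximation of the entire arctic circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson proved that the boundary of the north polar region of the Aztec diamond, seen in a window of length $n^{2/3}$, converges to the Airy process. We couple the whole boundary with Airy processes. The four arcs, together with a growing number of paths beneath them, are uniformly approximated by four independent stationary Airy line ensembles. The error is polynomially small and the failure probability is stretched exponential. The approximation holds down to the scale $\sqrt n$ at the tangency points.

## 1. Introduction

Take a uniformly random domino tiling of the Aztec diamond of order $n$. As in [J05], encode it by disjoint paths $\Pi_1,\dots,\Pi_n$, numbered from the top. Each W-, E- and S-domino carries one step, and N-dominoes carry none. Each path is the graph of a 1-Lipschitz function. The top one, $X_n$, bounds the north polar region.

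Let $\mathcal A=(\mathcal A_1>\mathcal A_2>\cdots)$ be the stationary Airy line ensemble, so that $\mathcal A_1$ is the Airy process.

### Known results

Jockusch, Propp and Shor [JPS] proved that the polar regions are asymptotically bounded by the circle of radius $n/\sqrt2$. The main theorem of [J05] is that, in finite-dimensional distributions,

$$\frac{X_n(2^{-1/6}n^{2/3}t)-n/\sqrt2}{2^{-5/6}n^{1/3}}\longrightarrow \mathcal A_1(t)-t^2. \tag{1}$$

Locally uniform convergence to the full Airy line ensemble has since been proved for:

- non-intersecting walks and last passage models, by Dauvergne, Nica and Virág [DNV];
- lozenge tilings of polygons, by Aggarwal and Huang [AH];
- the rough–smooth boundary of the two-periodic Aztec diamond, by Chhita, Dauvergne and Finn [CDF];
- alternating sign matrices, by Liao [L];
- the domain-wall six-vertex model in a range that includes the Aztec diamond weights, by Liao and Zhang [LZ].

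These are limit theorems in distribution, without a rate, for finitely many paths and bounded intervals of Airy time. An entire arc corresponds to Airy time of order $n^{1/3}$. On that scale the results I know of are concentration bounds, such as the $n^{1/3+\delta}$ bound for lozenge tilings in [H] and the tail bounds in [LZ].

### New results

For $|\theta|<\pi/4$, the ray $\{(r\sin\theta,r\cos\theta):r>0\}$ meets each path at most once. Let $R_i(\theta)$ be the $i$-th largest $r$ at which it meets a path, or $0$ if there is no such $r$. Put

$$m(\theta)=n\cos^2 2\theta,\qquad T(\theta)=\Big(\frac n2\Big)^{1/3}\int_0^\theta\frac{d\vartheta}{(\cos2\vartheta)^{1/3}},\qquad \mathcal R_i(\theta)=\frac{R_i(\theta)-n/\sqrt2}{2^{-5/6}m(\theta)^{1/3}}.$$

For $q=0,1,2,3$, define $\mathcal R^{(q)}$ in the same way from the tiling rotated by $q\pi/2$.

**Theorem 1.** *Let $\kappa=10^{-4}$. There is an absolute constant $C$ such that, for every $n$, the tiling can be coupled with four independent Airy line ensembles $\mathcal A^{(0)},\dots,\mathcal A^{(3)}$ as follows. For every $N\ge1$, with probability at least $1-C\exp(-N^\kappa)$,*

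$$\big|\mathcal R^{(q)}_i(\theta)-\mathcal A^{(q)}_i(T(\theta))\big|\le m(\theta)^{-\kappa}$$

*simultaneously for all $q$, all $\theta$ with $m(\theta)\ge N$, and all $i\le m(\theta)^\kappa$.*

At distance $d$ from the nearest tangency point, $m\asymp d^2/n$. So the theorem is effective as soon as $d/\sqrt n\to\infty$. At $d\asymp\sqrt n$ the limit is instead the GUE minor process [JN]. I have not tried to optimise $\kappa$.

**Corollary 2.** *As $n\to\infty$:*

(a) *With probability tending to one, the two sides of (1) differ by at most $2n^{-\kappa}$ for all $|t|\le n^{1/7}$, under the above coupling.*

(b) *In probability, with $\theta$ ranging over all of $(-\pi/4,\pi/4)$,*
$$\frac{\sup_\theta R_1(\theta)-n/\sqrt2}{n^{1/3}(\log n)^{2/3}}\to2^{-13/6},\qquad \frac{\inf_\theta R_1(\theta)-n/\sqrt2}{(n\log n)^{1/3}}\to-2^{-1/6}.$$

(c) *For each $x$, the proportion of angles with $\mathcal R_1(\theta)\le x$ converges in probability to the Tracy–Widom distribution function $F_2(x)$.*

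### Method

We cut the arc into blocks. In each block a deep path is rigid and can be replaced by a deterministic wall. The use of rigidity with monotone couplings follows [CH, AH]. Above the wall we compare both the tiling and $\mathcal A$ with the Dyson Ferrari–Spohn diffusion of [IVW]. Its relation to $\mathcal A$ is due to Ferrari–Shlosman and Dimitrov–Serio (see [DS]). Its spectral gap lets us glue the blocks.

The main difficulty is that a direct comparison of conditioned walks with conditioned Brownian motions fails too often to be summed over the blocks. We use Gaussian isoperimetry to trade that failure probability for a small displacement (Proposition 7). Log-concavity of line ensembles was used for another purpose in [W].

## 2. Set-up

All constants $C$ and implied constants are absolute. Distances between vectors or families of curves are in the supremum norm.

### The paths

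Use the coordinates $(u,h)$ of [J05, §2], corresponding to the Cartesian point $(u-h-n,\ u+h-\frac12)$. Then $\Pi_i$ runs from $(0,1-i)$ to $(n+1-i,-n)$ with steps $(1,0)$, $(0,-1)$, $(1,-1)$, and with no down step in column $0$. The tiling corresponds to a uniformly random vertex-disjoint family of such paths.

Let $\Pi_i$ enter column $u$ at height $P_i(u)$ and leave it at height $Q_i(u)$. The constraints are

$$Q_i(u)\le P_i(u),\qquad Q_i(u)-1\le P_i(u+1)\le Q_i(u),\qquad P_{i+1}(u)\le Q_i(u)-1. \tag{2}$$

By [J02, Theorem 2.2] (see [J05, (2.6)–(2.8)]), the points $-P_i(u)$, $i\le n+1-u$, form a determinantal process on $\{0,\dots,n\}$. Its kernel is $\sum_{j=0}^{n-u}\psi_j(y)\psi_j(y')$, where

$$\psi_j(y)=2^{-n/2}\binom ny^{1/2}\binom nj^{-1/2}[z^j]\,(1-z)^y(1+z)^{n-y}. \tag{3}$$

Write $\varphi=\theta+\pi/4$, $s=\sin\varphi$ and $c=\cos\varphi$. Up to a bounded translation, the north arc is
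$$u=\tfrac n2(1+s),\qquad h=f(u)=-\tfrac n2(1-c).$$
Along it define $t=T(\theta)$ and

$$w=(ns^2c^2/4)^{1/3}=(m/16)^{1/3},\qquad \sigma=w/c.$$

Any of $\varphi,u,t$ may serve as the parameter. Differentiation gives

$$f'(u)=-\frac sc,\qquad f''(u)=-\frac2{nc^3},\qquad \frac{dt}{du}=\frac s{2w^2},\qquad \frac{d\varphi}{dt}=\frac{sc}w. \tag{4}$$

In particular, the logarithms of $s,c,w,\sigma$ have $t$-derivatives $O(1/w)$. Also, the set $\{w\le W\}$ has $t$-length $O(W)$.

At the *column times* $t(u)$, $u\in\mathbb Z$, put
$$Y_i(t(u))=\frac{P_i(u)-f(u)}{\sigma(u)},$$
and interpolate linearly in $t$.

### The Airy line ensemble

Let $I$ be a compact interval and $g$ a continuous function on it. Let $x,y\in\mathbb R^k$ be strictly decreasing vectors lying above the respective endpoint values of $g$. Take $Z_i(t)=B_i(t)+t^2$, where the $B_i$ are independent Brownian bridges of variance rate 2 such that $Z$ runs from $x$ to $y$. Let $\nu_I^{x,y,g}$ be the law of $Z$ conditioned on $Z_1>\dots>Z_k>g$.

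We use three known facts.

**(A1)** [CH] Given everything except its top $k$ curves inside $I$, the law of those curves of $\mathcal A$ is $\nu_I^{x,y,\mathcal A_{k+1}}$, where $x,y$ are their endpoint values.

**(A2)** [So] The points $\mathcal A_i(t)$ are determinantal with kernel $\int_0^\infty \mathrm{Ai}(x+\lambda)\mathrm{Ai}(x'+\lambda)\,d\lambda$. For $\ell\ge2$, the number of points in $[-\ell,\infty)$ has mean $\frac2{3\pi}\ell^{3/2}+O(1)$ and variance $O(\log\ell)$. The decay of $\mathrm{Ai}$ also gives $\mathbb P(\mathcal A_1(t)>\ell)\le Ce^{-\ell}$.

**(A3)** [W, Corollary 1.3], refining [DV]. For every $i$, the oscillation of $\mathcal A_i$ on a given interval of length $\delta$ exceeds $K\sqrt\delta$ with probability at most $Ce^{-K^2/C}$.

### Blocks

Fix a large absolute constant $W_0$. By enlarging $C$ in Theorem 1, we may assume $n\ge N\ge16(3W_0)^3$.

Let $t_0$ be the first column time in the interval $\{w\ge W_0\}$. Put $K_j=\lfloor w(t_j)^{1/250}\rfloor$, and let $t_{j+1}$ be the first column time after $t_j+2K_j^6$. Stop at the last $t_M$ in the interval. Then $|K_{j+1}-K_j|\le1$.

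The *blocks* are $I_j=[t_{j-1},t_{j+1}]$, for odd $j\in[1,M-1]$ and for even $j\in[2,M-2]$. The even blocks cover $\{w\ge2W_0\}$. Set $k_j=K_j$ for even $j$ and $k_j=K_j+1$ for odd $j$. Thus $k_{j\pm1}\ge k_j$ when $j$ is even.

Within a block $I=I_j$ we write
$$k=k_j,\qquad L=(3\pi k/2)^{2/3},\qquad \varepsilon=k^{-1/4},\qquad \omega=k^{-2}.$$
Here $w\asymp k^{250}$ is large. Each of $[t_{j-1},t_j]$ and $[t_j,t_{j+1}]$ has length in $[k^6,3k^6]$, so $|I|\le w^{1/40}$.

A probability is *negligible* if it is at most $C\exp(-k^{1/12}/C)$. This property survives multiplication by a fixed power of $w$. We write $\mu\approx\mu'$ if the two laws can be coupled within distance $C\varepsilon$ outside a negligible event. This relation is preserved by mixtures and by a bounded number of compositions. The couplings can be chosen measurably in any conditioning data: apply [V, Corollary 5.22] to a continuous cost equal to $0$ below distance $C\varepsilon$ and to $1$ above $2C\varepsilon$.

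Let $X$ be $Y$ or $\mathcal A$. The *interior* of a block consists of the top $k$ curves strictly inside it. For the tiling, if the block spans columns $a$ to $b$, this means the variables $P_i(u)$ for $a<u<b$ and $Q_i(u)$ for $a\le u<b$, with $i\le k$. Given everything else, these are uniform subject to (2).

The block is *good* for $X$ if $\sup_I|X_{k+1}+L|\le2\varepsilon$ and $X_1\le k$ at both endpoints. Goodness does not depend on the interior.

## 3. Rigidity

Fix a point of the arc with $w\ge W_0$, and let $\Lambda=w^{1/20}$. For $0\le j,y\le n$ put
$$j_0=\tfrac n2(1-s),\qquad y_0=\tfrac n2(1-c),\qquad \lambda=\frac{s(j_0-j)}w,\qquad x=\frac{c(y_0-y)}w .$$

**Lemma 3.**

(a) $\sum_{j,y}\psi_j(y)^2e^{2(\lambda+x)}\le Cw$.

(b) *If $|\lambda|,|x|\le\Lambda$, then* $\psi_j(y)=\dfrac{\sqrt{sc}}w\big(\mathrm{Ai}(\lambda+x)+O(w^{-3/4})\big)$.

*Proof.* (a) By (3), $(\psi_j(y))$ is the matrix of the $n$-th symmetric power of $U=2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ in the orthonormal monomial basis. In particular $\psi_j(y)=\psi_y(j)$.

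Let $D_\alpha=\mathrm{diag}(e^{\alpha/2},e^{-\alpha/2})$, $\alpha=s/w$ and $\beta=c/w$. The determinant and Hilbert–Schmidt norm of $D_\alpha UD_\beta$ show that its singular values are $e^{\pm\Gamma/2}$, where $\cosh\Gamma=\cosh\alpha\cosh\beta$. Now $\Gamma\ge1/(2w)$, and
$$\cosh\alpha\cosh\beta-\cosh\sqrt{\alpha^2+\beta^2}=O(\alpha^2\beta^2)=O(1/(nw)).$$
Hence $\Gamma=1/w+O(1/n)$. The squared Hilbert–Schmidt norm of the symmetric power of $D_\alpha UD_\beta$ is
$$e^{n/w}\sum_{j,y}\psi_j(y)^2e^{2(\lambda+x)}=\sum_{i=0}^ne^{\Gamma(n-2i)}\le Cw\,e^{n/w}.$$

(b) By symmetry assume $c\le s$. Let $\rho=c/(1+s)\le\sqrt2-1$ and $F(z)=(1-z)^y(1+z)^{n-y}z^{-j}$.

Let $\mathrm{Bin}_\mu$ be the mass function of the binomial law with $n$ trials and mean $\mu$. For $\mu=y_0$ and $\mu=j_0$ the variances are $w^3/c^2$ and $w^3/s^2$. Substitution and Stirling's formula give

$$2^{-n/2}\binom ny^{1/2}\binom nj^{-1/2}F(\rho)=\Big(\frac{\mathrm{Bin}_{y_0}(y)}{\mathrm{Bin}_{j_0}(j)}\Big)^{1/2}=\sqrt{c/s}\,\big(1+O(\Lambda^2/w)\big). \tag{5}$$

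The function $G(\zeta)=\log F(\rho e^\zeta)$ satisfies

$$G'(\zeta)=-\frac{j_0(e^\zeta-1)^2}{1-\rho^2e^{2\zeta}}+\frac{\lambda w}s+\frac{xw}c\,\frac{2\rho e^\zeta}{1-\rho^2e^{2\zeta}}. \tag{6}$$

We have $j_0/(1-\rho^2)=(w/s)^3$ and $2\rho/(1-\rho^2)=c/s$. Therefore, for $|v|\le2\Lambda$,

$$G(-sv/w)-G(0)=v^3/3-(\lambda+x)v+O(\Lambda^4/w). \tag{7}$$

Extract the coefficient in (3) on the circle $z=\rho e^{-sv/w}$, where $v=\Lambda^{-1}+ir$ and $|r|\le\pi w/s$. On this circle $\log|F|$ is a concave function of $\chi=\cos\arg z$. Its derivative at $\chi=1$ equals $G''(-s/(\Lambda w))$. By (6), this is $2(w/s)^2/\Lambda+O(\Lambda w)$, which is at least $(w/s)^2/\Lambda$. Concavity and (7) give
$$|F(z)|\le CF(\rho)e^{-r^2/(5\Lambda)}.$$

Use this bound for $|r|>\Lambda$ and (7) for $|r|\le\Lambda$. We obtain
$$\oint\frac{F(z)}{F(\rho)}\frac{dz}{2\pi iz}=\frac sw\Big(\frac1{2\pi}\int_{\mathbb R}e^{v^3/3-(\lambda+x)v}\,dr+O(\Lambda^5/w)\Big).$$
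The first term in the bracket is $\mathrm{Ai}(\lambda+x)$. Multiplying by (5) proves (b). ∎

**Lemma 4.** *For $X=Y$ and for $X=\mathcal A$, each block is good outside a negligible event.*

*Proof.* Fix a column $u$ in the block, so that $j_0=n-u$ and $y_0=-f(u)$. For $2\le\ell\le\Lambda/2$, let $\mathcal N_\ell$ be the number of $i$ with $Y_i(t(u))\ge-\ell$. Let $V$ be the matrix $(\psi_j(y))$ restricted to $\lambda\ge0$ and $x\ge-\ell$. Then
$$\mathbb E\mathcal N_\ell=\operatorname{Tr}V^TV,\qquad \operatorname{Var}\mathcal N_\ell=\operatorname{Tr}V^TV-\operatorname{Tr}(V^TV)^2 .$$

By Lemma 3(a), the entries with $\lambda>\Lambda$ or $x>\Lambda$ have sum of squares at most $Cwe^{-\Lambda}$. The same bound holds for the corresponding part of the kernel $\mathrm{Ai}(\lambda+x)$. Discard these parts.

By Lemma 3(b), the two traces are now Riemann sums, of mesh at most $1/w$, for the corresponding twofold and fourfold Airy integrals. Since $\mathrm{Ai}=O(1)$ and $\mathrm{Ai}'=O(\Lambda^{1/4})$ on this range, the error is $O(\Lambda^4w^{-3/4})=O(1)$. So $\mathcal N_\ell$ obeys the mean and variance estimates in (A2).

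For either ensemble, the count is a sum of independent Bernoulli variables [HKPV]. At $\ell=L\pm\varepsilon$, its mean lies above or below $k$, respectively, by at least $k^{1/12}/C$. By Bernstein's inequality, $|X_{k+1}+L|\le\varepsilon$ at the given time outside a negligible event. The event $X_1>k$ is also negligible, by Lemma 3(a) or (A2).

Take a union bound over $O(|I|w^2)$ column times, including the endpoints, with spacing $O(w^{-2})$. For $\mathcal A$, (A3) controls the intermediate times. For $Y$, note that $P_{k+1}$ is non-increasing. By (4), between consecutive mesh times $f$ changes by $O(\sigma/w)$ and $\log\sigma$ by $O(w^{-3})$. So the intermediate times add an error $O(1/w)$. ∎

## 4. Stability and mixing

**Lemma 5.**

(a) *Consider the uniform laws on the solutions of (2) in a block, for two feasible choices of endpoints and integer floor $P_{k+1}$. If these data differ by at most an integer $d$, the laws can be coupled within distance $d$ almost surely.*

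(b) *If $(x,y,g)$ and $(x',y',g')$ differ by at most $d\in[0,\infty)$, then $\nu_I^{x,y,g}$ and $\nu_I^{x',y',g'}$ can be coupled within distance $d$ almost surely.*

*Proof.* This is the two-sided form of the monotone coupling of [CH].

(a) The constraints have the form $z_v\le z_{v'}+e(v,v')$, and every directed cycle of constraints among the free variables has positive total $e$. The solution set is finite and closed under maxima. Let $z^*,\tilde z^*$ be the maximal solutions of the two problems. Then $\max(z^*,\tilde z^*-d)$ solves the first problem, so $\tilde z^*-d\le z^*$. By symmetry, $|z^*-\tilde z^*|\le d$.

Start two chains at $z^*$ and $\tilde z^*$. At each step, choose a common random variable $z_v$ and a common random sign. In each chain, change that variable by $\pm1$ if the constraints allow it. This update preserves order and commutes with adding constants. Hence the chains stay within distance $d$.

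Each chain is symmetric, and it is aperiodic because it can stay at its maximal state. It is also irreducible. Indeed, if $z\ne z^*$, some variable with $z_v<z_v^*$ can be raised, since otherwise the tight constraints among these variables would contain a cycle of total zero. Letting time tend to infinity proves (a).

(b) Subtract $t^2$ and apply the same argument to non-intersecting Bernoulli bridges with discretised data. Their diffusive limits are the conditioned Brownian bridges, as in the proof of [CH, Lemmas 2.6–2.7]. Take a subsequential limit of the couplings. ∎

From now on write $\nu^{x,y}=\nu_I^{x,y,-L}$. The *gaps* of $z\in\mathbb R^k$ are $z_i-z_{i+1}$ for $i\le k$, with $z_{k+1}=-L$. Let
$$\Omega=\{\text{all gaps}>0\},\qquad \Omega_0=\{\text{all gaps}\ge\omega,\ z_1\le k^2\}.$$

**Lemma 6.** *There is a probability measure $\pi_k$ on $\Omega$ with the following property. For all $x,y\in\Omega_0$, the law of $Z(t_j)$ under $\nu^{x,y}$ on $I_j$ is within $Ce^{-k}$ of $\pi_k$ in total variation.*

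*Proof.* Let $p_t$ be the Dirichlet heat kernel of $\sum_i(-\partial_i^2+z_i+L)$ on $\Omega$. By the Cameron–Martin formula, adding $t^2$ to bridges with fixed resulting endpoints amounts to weighting by $\exp(-\sum_i\int Z_i)$. So $Z(t_j)$ has density proportional to $p_t(x,z)p_{t'}(y,z)$, with $t,t'\ge k^6$.

Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of $\mathrm{Ai}$. The Slater determinants of the functions $\mathrm{Ai}(\cdot+L-\alpha_i)$ form an eigenbasis of the operator. Its lowest eigenvalue is $E=\alpha_1+\dots+\alpha_k=O(k^{5/3})$. Its spectral gap is $\alpha_{k+1}-\alpha_k\ge k^{-1/3}/C$.

Let $\Psi>0$ be the normalised ground state, and set $\pi_k=\Psi^2dz$. Domination by the free heat kernel gives $\|p_1(x,\cdot)\|_2\le1$. Hence $\Psi\le e^E$, and

$$\|e^{tE}p_t(x,\cdot)-\Psi(x)\Psi\|_2\le\exp\big(E-(t-1)k^{-1/3}/C\big). \tag{8}$$

We need a lower bound on $\Psi(x)$. Hardy's inequality in each variable gives
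$$\int\sum_{i\le k}\Big(\frac1{4(z_i-z_{i+1})^2}+z_i+L\Big)d\pi_k\le E.$$
Thus $\pi_k(\Omega_0)\ge\frac12$, and so $\int_{\Omega_0}\Psi\ge e^{-E}/2$.

For $x,z\in\Omega_0$, confining each bridge within $\omega/3$ of its straight line gives $p_1(x,z)\ge e^{-Ck^5}$. Therefore $\Psi(x)=e^E\int p_1(x,z)\Psi(z)\,dz\ge e^{-Ck^5}$.

For $t\ge k^6$, (8) now shows that $e^{tE}p_t(x,\cdot)/\Psi(x)$ is within $e^{-k}$ of $\Psi$ in $L^2$. The same holds for $y$ and $t'$. By Cauchy–Schwarz, the product is within $3e^{-k}$ of $\Psi^2$ in $L^1$. ∎

## 5. Comparison in one block

For a decreasing vector $x\in\mathbb R^k$ put
$$\hat x_i=\max(x_i,-L)+10(k+1-i)\omega.$$
The map $x\mapsto\hat x$ is 1-Lipschitz, and all gaps of $\hat x$ are at least $10\omega$. If $x$ is an endpoint vector of a good block, then $|\hat x-x|\le3\varepsilon$ and $\hat x\in\Omega_0$.

**Proposition 7.** *Let $X$ be $Y$ or $\mathcal A$. Condition on everything except the interior of a block $I$. Suppose the block is good, with endpoint vectors $x,y$. Then the conditional law of $(X_1,\dots,X_k)|_I$ is $\approx\nu$, where $\nu=\nu^{\hat x,\hat y}$.*

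*Proof.* For $\mathcal A$ this follows from (A1) and Lemma 5(b). So let $X=Y$, and let the block span columns $a$ to $b$. Shift time so that $t(a)=0$. Unless an argument is shown, $\varphi,s,c,w,\sigma$ are evaluated at $a$. Put
$$\eta=w^{-1/5},\qquad \tau=\exp(-w^{1/5}),\qquad \beta=w^{-1/10}.$$

**Step 1: free walks.** Let $z=\tan(\varphi/2)$, so that $1-z\asymp c$. Take $k$ independent walks $(P_i',Q_i')$, started at the integers nearest to $f(a)+\sigma\hat x_i$, with the following independent steps:

- $P_i'(u)-Q_i'(u)$ equals $l\ge0$ with probability $(1-z)z^l$;
- $Q_i'(u)-P_i'(u+1)$ is Bernoulli with mean $z/(1+z)$.

One full increment has mean $-s/c=f'(a)$ and variance $s/c^2$. Define $Y'$ from $P'$ in the same way as $Y$ from $P$.

Let $\mathcal E$ be the event that (2) holds with floor $\lfloor f(u)-L\sigma(u)\rfloor$ and that $|Y'(t(b))-\hat y|\le2\omega$. Step 3 shows that $\mathbb P(\mathcal E)>0$. Let $\mu$ be the law of $Y'$ given $\mathcal E$.

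The probability of a trajectory depends only on its endpoints. So, given $\mathcal E$ and the endpoints, the walks are uniform on the solutions of (2). Their boundary data are within $C\varepsilon\sigma$ of those of the tiling. By Lemma 5(a), it suffices to prove $\mu\approx\nu$.

**Step 2: approximation before conditioning.** We use Sakhanenko's theorem [Sa]. Suppose independent centred variables satisfy $\varrho\,\mathbb E\big[|\zeta_l|^3e^{\varrho|\zeta_l|}\big]\le\mathbb E\zeta_l^2$. Then they can be coupled with independent centred Gaussians of the same variances so that the maximal difference $\Delta$ of the partial sums satisfies
$$\mathbb Ee^{\varrho\Delta/C}\le1+\varrho\Big(\sum_l\mathbb E\zeta_l^2\Big)^{1/2}.$$

The centred geometric step has variance $z/(1-z)^2$. For $\varrho\le(1-z)/2$ it satisfies $\mathbb E\big[|\zeta|^3e^{\varrho|\zeta|}\big]\le Cz/(1-z)^3$. The Bernoulli step is bounded. So the theorem applies to the alternating sequence of steps with $\varrho=c/C$, for which $\varrho\sigma=w/C$.

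Put $\bar t(u)=(u-a)s/(2w^2)$. We obtain independent rate-2 Brownian motions $B_i$ with the following property, outside probability $Cw^2e^{-\sqrt w/C}$. The centred sum for $P_i'(u)$, divided by $\sigma$, is within $w^{-1/2}$ of $B_i(\bar t(u))$ for all $i$ and $u$. The same holds for $Q_i'(u)$, at a time between $\bar t(u)$ and $\bar t(u+1)$.

By (4),
$$\frac{\sigma(u)}\sigma=1+O\Big(\frac{|I|}w\Big),\qquad t(u)=\bar t(u)+O\Big(\frac{|I|^2}w\Big),$$
$$\frac{f(a)+f'(a)(u-a)-f(u)}\sigma=\bar t(u)^2+O\Big(\frac{|I|^3}w\Big).$$
Outside probability $Cwe^{-w^{1/4}/C}$, every $B_i$ is bounded by $w^{1/4}$ on $[0,2|I|]$ and oscillates by at most $w^{-1/4}$ on all subintervals of length $w^{-3/4}$.

Set $Z_i(t)=\hat x_i+B_i(t)+t^2$. Combining these bounds, with probability at least $1-\tau$,

$$\|Y'-Z\|\le\eta\quad\text{and}\quad\Big|\frac{Q_i'(u)-f(u)}{\sigma(u)}-Z_i(t(u))\Big|\le\eta\ \text{ for all }i,u. \tag{9}$$

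**Step 3: conditioning.** Let $\gamma$ be the Gaussian law of $Z$. For $|r|\le\omega$ define
$$\mathcal C_r=\{\text{all gaps of }Z(t)\text{ exceed }r\text{ for all }t\in I,\ \ |Z(t(b))-\hat y|<2\omega-r\},$$
and let $\gamma_r=\gamma(\cdot\mid\mathcal C_r)$. When (9) holds,

$$Z\in\mathcal C_{3\eta}\ \Longrightarrow\ \mathcal E\ \Longrightarrow\ Z\in\mathcal C_{-3\eta}. \tag{10}$$

The set $\mathcal C_\omega$ contains the open tube of radius $\omega$ around the segment from $\hat x$ to $\hat y$. For each curve, the Cameron–Martin shift to this segment costs at most a factor $e^{-Ck^{18}}$. Staying in the tube costs at most a factor $e^{-Ck^{10}}$. Hence $\gamma(\mathcal C_\omega)\ge e^{-k^{20}}$.

The set $\{(Z,r):Z\in\mathcal C_r\}$ is convex, and Gaussian measures are log-concave. So $r\mapsto\log\gamma(\mathcal C_r)$ is concave, and
$$\log\frac{\gamma(\mathcal C_{-3\eta})}{\gamma(\mathcal C_{3\eta})}\le\frac{6\eta\,k^{20}}{\omega-3\eta}\le\beta .$$
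Put $\tau'=2\tau e^{k^{20}}$. This is negligible and much smaller than $\beta$. By (10),
$$e^{-2\beta}\gamma(\mathcal C_{-3\eta})\le\mathbb P(\mathcal E)\le e^{2\beta}\gamma(\mathcal C_{3\eta}).$$

Write $S^r$ for the open $r$-neighbourhood of a Borel set $S$. By (9) and (10),
$$\mu(S)\le e^{2\beta}\gamma_{-3\eta}(S^{2\eta})+\tau',\qquad \gamma_{3\eta}(S)\le e^{2\beta}\mu(S^{2\eta})+\tau'.$$

Under $\gamma_r$, subtract $(k+1-i)r$ from $Z_i$ and condition on the right endpoint. The resulting law is $\nu^{x',y'}$, with $x',y'$ within $Ck\omega$ of $\hat x,\hat y$. By Lemma 5(b), $\gamma_r$ and $\nu$ can therefore be coupled within $\varepsilon/2$ almost surely. Consequently, for every Borel $S$,

$$\mu(S)\le e^{2\beta}\nu(S^\varepsilon)+\tau',\qquad \nu(S)\le e^{2\beta}\mu(S^\varepsilon)+\tau'. \tag{11}$$

**Step 4: removing the factor $e^{2\beta}$.** Let $\Phi$ be the standard normal distribution function. A standard Gaussian measure conditioned on a convex set satisfies the Gaussian isoperimetric inequality [BL]: the Euclidean $r$-neighbourhood of a set of mass $p$ has mass at least $\Phi(\Phi^{-1}(p)+r)$.

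The measure $\nu$ is a Gaussian bridge law conditioned on an open convex set with null boundary. Each polygonal interpolant of the bridges is an affine image of a standard Gaussian vector. This affine map has Lipschitz constant at most $\sqrt{|I|/2}$ into the supremum norm. Condition the interpolants on the same convex set and pass to the weak limit. This gives
$$\nu(S^\varepsilon)\ge\Phi\big(\Phi^{-1}(\nu(S))+\varepsilon/\sqrt{|I|}\big).$$
We have $(\log\Phi)'\ge1/4$ on $(-\infty,1]$, and $8\beta\le\varepsilon/\sqrt{|I|}\le1$. Therefore

$$\nu(S)\le\tfrac12\quad\Longrightarrow\quad\nu(S^\varepsilon)\ge e^{2\beta}\nu(S). \tag{12}$$

We claim that $\mu(S)\le\nu(S^{2\varepsilon})+\tau'$ for every Borel $S$. If $\nu(S^\varepsilon)\le\frac12$, apply (12) to $S^\varepsilon$ and use the first inequality in (11).

Otherwise, let $S'$ be the complement of $S^{2\varepsilon}$. Then $\nu(S')\le\frac12$, and $(S')^{2\varepsilon}$ is disjoint from $S$. By (12) and the second inequality in (11),
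$$e^{2\beta}\nu(S')\le\nu((S')^\varepsilon)\le e^{2\beta}(1-\mu(S))+\tau'.$$
This proves the claim. By Strassen's theorem [St], $\mu$ and $\nu$ can be coupled within $2\varepsilon$ outside probability $\tau'$. ∎

## 6. Gluing the blocks

Let $\mathcal H$ be the σ-field generated by the dominoes that meet the complement of the open north quadrant $\{|\theta|<\pi/4\}$.

**Proposition 8.** *The tiling can be coupled with an Airy line ensemble $\mathcal A$, independent of $\mathcal H$, so that for each even block,*
$$\max_{i\le k}\sup_I|Y_i-\mathcal A_i|\le C\varepsilon$$
*outside a negligible event.*

*Proof.* Define a reference process $\mathcal Z$ as follows. For odd $j$, take independent vectors $\xi_j$ with laws $\pi_{k_j}$. Given these, take independent curves on the even blocks. On $I_j$ their law is $\nu^{\hat x',\hat y'}$, where $x',y'$ are the first $k_j$ coordinates of $\xi_{j-1},\xi_{j+1}$. The pieces need not agree at the endpoints.

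We couple each $X\in\{Y,\mathcal A\}$ with $\mathcal Z$. Let $\mathcal G_{\rm odd}$ be generated by everything except the interiors of the good odd blocks, and define $\mathcal G_{\rm even}$ similarly. By (2) or (A1), given either σ-field the omitted interiors are independent, with the laws treated in Proposition 7.

For $X=Y$, both σ-fields contain $\mathcal H$. To see this, note that the north quadrant is $\{u>\frac n2+\frac14,\ h>-\frac n2+\frac14\}$. Since $ns/2\ge2w^3$ and $nc/2\ge2w^2\sigma$, every possible interior of a good block stays at distance at least $w^3/2$ from its complement. Moreover, the domino covering a square is determined by the path steps within a bounded distance of that square. For $X=\mathcal A$, read $\mathcal H$ as trivial below.

**Odd blocks.** Condition on $\mathcal G_{\rm odd}$. In each good odd block, Proposition 7 and Lemma 6 couple $(X_i(t_j))_{i\le k_j}$ with a vector $\xi_j$ of law $\pi_{k_j}$. Do this independently in the different blocks. In a bad block, sample $\xi_j$ independently of everything.

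The conditional law of $\xi=(\xi_j)$ is always $\bigotimes\pi_{k_j}$, so $\xi$ is independent of $\mathcal H$. By Lemma 4, for each odd $j$,

$$\big|(X_i(t_j))_{i\le k_j}-\xi_j\big|\le C\varepsilon\quad\text{outside a negligible event.} \tag{13}$$

Let $\mathcal V$ be generated by $\mathcal H$ and the values of $X$ at the times $t_j$ with $j$ odd. Resample $\xi$ from its conditional law given $\mathcal V$, using fresh randomness. This preserves (13) and the independence from $\mathcal H$. Since $\mathcal V\subset\mathcal G_{\rm even}$, additional conditioning on $\xi$ now leaves the law of $X$ given $\mathcal G_{\rm even}$ unchanged.

**Even blocks.** Condition on $\mathcal G_{\rm even}$ and $\xi$. Suppose an even block is good and the bound in (13) holds at both of its ends. By Proposition 7 and Lemma 5(b), the law of its top $k$ curves is $\approx\nu^{\hat x',\hat y'}$. Use these couplings, independently in the different blocks, to define $\mathcal Z$. In any other even block, sample $\mathcal Z$ from $\nu^{\hat x',\hat y'}$ independently.

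The conditional law of $\mathcal Z$ depends only on $\xi$. So $\mathcal Z$ has the reference law and is independent of $\mathcal H$. On each even block it is within $C\varepsilon$ of $X$ outside a negligible event.

Finally, join the two couplings by making the tiling and $\mathcal A$ conditionally independent given $\mathcal Z$. ∎

### Proof of Theorem 1

Use the coupling of Proposition 8. By Lemma 4, (A2) and (A3), the following also hold in each even block outside a negligible event. For all $i\le k$, we have $|\mathcal A_i|\le2k$, and $\mathcal A_i$ oscillates by at most $\varepsilon$ on every subinterval of length $w^{-1/2}$.

There are $O(W)$ blocks with $w\le W$, and $k^{1/12}\asymp m^{1/9000}$. Sum the failure probabilities over dyadic ranges of $w$. With probability at least $1-C\exp(-N^\kappa)$, all these events hold in every even block within time distance $2$ of $\{m\ge N\}$. We work on this event.

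We now pass to polar coordinates. Let $p$ be a point of $\Pi_i$ with first coordinate in $[u,u+1)$, and let $t=t(u)$. Its height lies between $P_i(u+1)$ and $P_i(u)$, so
$$p=(u,f(u))+\big(O(1),\ \sigma(\mathcal A_i(t)+O(\varepsilon))\big).$$
In the $(u,h)$ plane the circle has radius $n/2$ and unit normal $(s,c)$. Its centre is within $O(1)$ of the centre of the diamond. The normal displacement of $p$ is $w(\mathcal A_i(t)+O(\varepsilon))$, and the tangential displacement is $O(kw/c)$.

The tangential displacement changes the radius by $O(k^2w^2/(nc^2))=O(k^2/w)$. It changes the angle by $O(kw/(nc))$. By (4), the polar angle $\theta'$ of $p$ therefore satisfies $T(\theta')=t+O(k/w)$.

Euclidean lengths are $\sqrt2$ times $(u,h)$ lengths, and $\sqrt2\,w=2^{-5/6}m^{1/3}$. So the Euclidean distance $|p|$ from the origin satisfies
$$\frac{|p|-n/\sqrt2}{2^{-5/6}m(\theta')^{1/3}}=\mathcal A_i(T(\theta'))+O(\varepsilon).$$

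Let $m(\theta)\ge N$ and $i\le m(\theta)^\kappa$. Then $i\le k\asymp m^{1/750}$ in the nearby blocks. By continuity, the part of $\Pi_i$ with $|t-T(\theta)|\le1$ meets the ray of angle $\theta$. The paths are ordered, so it does so at distance $R_i(\theta)$. Since $\varepsilon\asymp m^{-1/3000}$, the error is at most $m^{-\kappa}$. This proves the theorem for one arc, with $\mathcal A$ independent of $\mathcal H$.

For four arcs, note that $\mathcal R^{(q)}$ is determined by the dominoes meeting the $q$-th open quadrant. By rotation invariance, we can therefore couple $\mathcal R^{(q)}$ with an ensemble $\mathcal A^{(q)}$ that is independent of $(\mathcal R^{(q')})_{q'<q}$. For $q=0,1,2,3$ in turn, sample $\mathcal A^{(q)}$ from its conditional law given $(\mathcal R^{(q')})_{q'\le q}$, using fresh randomness. Then $\mathcal A^{(q)}$ is independent of the earlier $\mathcal R^{(q')}$ and the earlier randomness jointly. Hence the four ensembles are independent. ∎

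## 7. Proof of Corollary 2

**(a)** Apply Theorem 1 with $N=n/2$, for $|\theta|\le2n^{1/7-1/3}$. By (A2) and (A3), with probability tending to one, $|\mathcal A_1|\le\log n$ on $[-3n^{1/7},3n^{1/7}]$. (For the lower bound one may also use the result of [BB] quoted below.) With probability tending to one it also oscillates there by at most $n^{-1/20}$ over all time intervals of length $n^{-1/5}$.

Define $t$ by $R_1(\theta)\sin\theta=2^{-1/6}n^{2/3}t$. Then $t=T(\theta)+O(n^{-5/21})$, and these values cover $[-n^{1/7},n^{1/7}]$. Moreover,
$$X_n(2^{-1/6}n^{2/3}t)=\sqrt{R_1(\theta)^2-2^{-1/3}n^{4/3}t^2}=R_1(\theta)-2^{-5/6}n^{1/3}t^2+O(n^{5/21}).$$
Since $m(\theta)=n(1+O(\theta^2))$, the claim follows.

**(b)** Basu and Bhattacharjee [BB, Theorem 1.1] proved that, almost surely as $t\to\infty$,
$$\frac{\max_{[0,t]}\mathcal A_1}{(\log t)^{2/3}}\to(3/4)^{2/3},\qquad \frac{\min_{[0,t]}\mathcal A_1}{(\log t)^{1/3}}\to-12^{1/3}.$$

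Apply Theorem 1 with $N=\log n$. The range of $T$ has length $\asymp n^{1/3}$, and $m\le n$. By stationarity, the normalised outward and inward deviations on $\{m\ge N\}$ are asymptotically at most
$$2^{-5/6}4^{-2/3}=2^{-13/6}\qquad\text{and}\qquad 2^{-5/6}4^{1/3}=2^{-1/6}.$$
Restricting to $|\theta|\le\delta$ and then letting $\delta\to0$ gives matching lower bounds.

It remains to treat $\{m<N\}$. At the left angle with $m=N$, with probability tending to one, $\Pi_1$ has height $h\ge-CN$. The earlier part of $\Pi_1$ then has heights in $[-CN,0]$. It crosses every remaining ray on that side, and these rays have $\varphi=O(\sqrt{N/n})$. So $R_1=n/\sqrt2+O(\log n)$ there. The right end follows by reflection.

**(c)** Discard fixed small neighbourhoods of $\pm\pi/4$. Divide the remaining angles into finitely many fixed intervals on which $T'/n^{1/3}$ is nearly constant. Each is mapped by $T$ to an interval of length $\asymp n^{1/3}$. The process $\mathcal A_1$ is ergodic [CS] and has the continuous marginal distribution function $F_2$. Apply Theorem 1 and the mean ergodic theorem on each interval. Then refine the partition and shrink the discarded neighbourhoods. ∎
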